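# A direct proof that local systems of finite height are potentially semistable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $\mathbb Z_p$-local system of finite $E$-height on a small affinoid with semistable reduction becomes semistable on an explicit Kummer cover. This is the main theorem of Mondal (arXiv:2606.26043), with a correction to the cover that we show to be necessary. The prismatic descent datum is obtained directly, as the Taylor series of the Galois action. We use neither purity nor Gao's theorem for $p$-adic fields, whose potential semistability statement is reproved as a special case.

## 1. Introduction

Let $p$ be an odd prime. Let $K$ be a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field $k$ and uniformizer $\pi$. Let $E(u)\in W(k)[u]$ be the Eisenstein polynomial of $\pi$, of degree $e$, rescaled so that $E(0)=p$. Let $\breve K$ be the completed maximal unramified extension of $K$, and put
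$$m=\max\{i\ge 0:\zeta_{p^i}\in\breve K\}.$$

Let $R$ be a connected $p$-completely étale algebra over
$$\mathcal O_K\langle T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_b^{\pm1}\rangle/(T_1\cdots T_r-\pi),$$
and put
$$R_n=R[T_1^{1/p^n},\dots,T_b^{1/p^n}].$$
This is a ring of the same kind over $K(\pi_n)$, where $\pi_n=(T_1\cdots T_r)^{1/p^n}$. It is a domain, because it is regular and $\operatorname{Spf}R_n\to\operatorname{Spf}R$ is a homeomorphism. The map of generic fibres $\mathcal X_n\to\mathcal X$ is finite étale.

Let $\mathfrak S$ be the Breuil–Kisin prism of $R$. It is $(p,u)$-completely étale over $W(k)[T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_b^{\pm1}]$, where $u=T_1\cdots T_r$. We have $\mathfrak S/E=R$ and $\varphi(T_i)=T_i^p$. For a prism $P$, write $P_{\mathcal E}=P[1/E]^\wedge_p$.

A *Breuil–Kisin module* is a finite torsion-free $\mathfrak S$-module $\mathfrak M$ with a semilinear endomorphism $\varphi$ such that:

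- $\mathfrak M[1/p]$ and $\mathfrak M[1/E]$ are projective, and their intersection is $\mathfrak M$;
- $E^h\mathfrak M\subset\mathfrak S\cdot\varphi(\mathfrak M)$ for some $h\ge0$.

A $\mathbb Z_p$-local system on $\mathcal X$ has *finite $E$-height* if its étale $\varphi$-module is $\mathfrak M\otimes\mathfrak S_{\mathcal E}$ for such an $\mathfrak M$. It is *semistable* if it is the étale realization of an analytic log prismatic $F$-crystal. These are the definitions of [Mo] and [DLMS].

**Theorem 1.** *If $\mathbb L$ has finite $E$-height, then its pullback to $\mathcal X_m$ is semistable.*

### Previous results

For $R=\mathcal O_K$, potential semistability was asked for by Liu [Li, Question 4.3.1(2)]. Gao [Ga] proved it, with the exponent $m$, after an incomplete argument of Caruso [Ca]; see also Poyeton [Po]. Gao's proof uses overconvergence of $(\varphi,\tau)$-modules, locally analytic vectors in Robba rings, and Kisin's theory of $(\varphi,N_\nabla)$-modules.

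The only treatment of the relative case that I know is Mondal's [Mo, Theorem 1.2.7]. It combines four ingredients: Gao's theorem, the construction of prismatic $F$-crystals from semistable representations [DL], a descent from perfect to imperfect residue fields, and the purity theorem of [DLMS].

### A necessary correction

The cover printed in [Mo] extracts $p^m$-th roots of $T_1,\dots,T_r$ only. If $b=r$ or $m=0$, it equals $\mathcal X_m$, and Theorem 1 gives exactly the printed statement. In every other case the printed statement is false.

**Proposition 2.** *If $b>r$ and $m\ge1$, there is a local system of height $0$ on $\mathcal X$ that is not semistable over $R[T_1^{1/p^m},\dots,T_r^{1/p^m}]$.*

The step that fails is [Mo, Lemma 4.1.2]. In the notation there, the kernel claimed to be integral contains $(X_{i,2}-X_i)/E^j$ for every $j$.

### What is new

Apart from this correction, the contribution is a proof that uses none of the four ingredients above, and no overconvergence theorem or slope theory. It works over $R$ itself and treats all coordinates alike. There are three steps.

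1. The Frobenius equation forces the Galois action on $\mathfrak M$ to be analytic near the identity (§4).
2. Its Taylor series is defined over the self-product of $\mathfrak S$, with $p$ inverted (§5).
3. A conjugation argument shows that this series computes the action on all of $\pi_1(\mathcal X_m)$ (§6).

Several ideas are borrowed. The elements $\lambda$ and $\mathfrak t$ come from Kisin and Liu. Dividing the derivative of the Galois action by $\mathfrak t$ is the idea of Caruso and Gao. Taylor series are used to build descent data in [DL] and [DLMS]. Lemma 3(a) is a form of a lemma of Du and Liu, generalized by Pham [Ph]; we include a proof.

## 2. Notation and quoted results

Let $\bar R$ be the normalization of $R$ in a universal cover of $R[1/p]$, with Galois group $G$. Fix compatible embeddings $R_n\subset\bar R$. Put
$$\mathbf A=W(\bar R^\flat),\qquad \mathbf A_0=W(\mathcal O_{\bar K}^\flat)\subset\mathbf A,\qquad F=\bar R^\flat[1/u].$$
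Here $\mathfrak S\subset\mathbf A$ via $T_i\mapsto[T_i^\flat]$. The perfect Banach ring $F$ has no nontrivial idempotents, and $\bar R^\flat$ is the unit ball of its spectral norm.

Let $\chi$ be the cyclotomic character and $\epsilon=(1,\zeta_p,\dots)$. Define $c:G\to\mathbb Z_p^b$ by $g(T_i^\flat)=\epsilon^{c_i(g)}T_i^\flat$, so that
$$c(g_1g_2)=c(g_1)+\chi(g_1)c(g_2).$$
Put $G_n=c^{-1}(p^n\mathbb Z_p^b)=\pi_1(\mathcal X_n)$ and $G_\infty=c^{-1}(0)$. Since the $R_n$ are domains, $c$ identifies $G/G_\infty$ with $\mathbb Z_p^b$.

The log self-product $\mathfrak S^{(1)}$ has two flat structure maps $p_1,p_2$ from $\mathfrak S$, congruent modulo $E$ [DLMS, §2.2]. It contains elements $q_i\equiv1\bmod E$ with $p_2(T_i)=q_i\,p_1(T_i)$ and $\varphi(q_i)=q_i^p$. Each $g\in G$ gives a map $\mathrm{ev}_g:\mathfrak S^{(1)}\to\mathbf A$ with
$$\mathrm{ev}_g\,p_1(s)=s,\qquad \mathrm{ev}_g\,p_2(s)=g(s),\qquad \mathrm{ev}_g(q_i)=[\epsilon]^{c_i(g)}.$$

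We quote four results.

**(Q1) The dictionary** [DLMS, §3]. Local systems on $\mathcal X$ correspond, compatibly with pullback, to étale $\varphi$-modules $\mathcal M$ over $\mathfrak S_{\mathcal E}$ with a $\varphi$-equivariant descent datum $f:p_2^*\mathcal M\cong p_1^*\mathcal M$. The associated representation $\rho$ is on $\Lambda=(\mathcal M\otimes W(F))^{\varphi=1}$, up to a duality convention that does not matter here. We have $\Lambda\otimes W(F)=\mathcal M\otimes W(F)$, and $g$ acts through $\mathrm{ev}_g^*f$. The local system is semistable if $(\mathcal M,f)$ comes from a Breuil–Kisin module with a descent datum over $\mathfrak S^{(1)}$.

**(Q2) Fontaine's equivalence** (see [BS, §3]). The functor $\mathcal M\mapsto\Lambda$ is an equivalence from étale $\varphi$-modules over $\mathfrak S_{\mathcal E}$ to finite free $\mathbb Z_p$-representations of $G_\infty$.

**(Q3) Kisin's full faithfulness** ([Ki, Proposition 2.1.12]; [BS, Theorem 7.2]). Let $N$ be finite free over $\breve{\mathfrak S}=W(\bar k)[[u]]$, with an isomorphism $(\varphi^*N)[1/E]\cong N[1/E]$. Then every $\varphi$-invariant element of $N\otimes\breve{\mathfrak S}_{\mathcal E}$ lies in $N$.

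**(Q4) Semistable representations.** The stalk of a semistable local system at an $\mathcal O_{\breve K}$-point is semistable in Fontaine's sense. This is the easy direction, from crystals to representations, of [DL, §5]. Semistable representations are stable under tensor products, duals and subobjects, and those with finite image are unramified [Fo].

### Teichmüller points and an element $\gamma$

A smooth $\bar k$-point of $R/\pi$ has coordinates $\tau_i$, exactly one of which, say $\tau_j$, is zero. By étaleness it lifts to a $\varphi$-equivariant map
$$x:\mathfrak S\to\breve{\mathfrak S},\qquad u\mapsto u,\qquad T_i\mapsto[\tau_i]\quad(i\ne j).$$
We call $x$ a *Teichmüller point*.

Fix one such point and put $\breve K_n=\breve K(\pi_n)$. The roots $[\tau_i^{1/p^n}]$ give compatible maps $R_n\to\mathcal O_{\breve K_n}$. We obtain a homomorphism $\mathrm{Gal}_{\breve K}\to G$ carrying $\mathrm{Gal}_{\breve K_n}$ into $G_n$ for all $n\le\infty$.

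We have $\zeta_{p^{m+1}}\notin\breve K_\infty$. For $m=0$ this follows from degrees. For $m\ge1$, if this root first appeared in $\breve K_{n+1}$, Kummer theory would make the uniformizer $\pi_n$ a root of unity times a $p$-th power in $\breve K_n$, which is impossible.

We may therefore fix $\gamma\in\mathrm{Gal}_{\breve K_\infty}$ with $v_p(\chi(\gamma)-1)=m$, and view it in $G_\infty$. From
$$c(g\gamma g^{-1})=c(g\gamma g^{-1}\gamma^{-1})=(1-\chi(\gamma))\,c(g)$$
we obtain:
$$G_m\text{ is generated by }G_\infty\text{ and the conjugates of }\gamma,\qquad c(\ker\chi)\supset p^m\mathbb Z_p^b. \tag{1}$$

## 3. Two lemmas on Frobenius

Let $P$ be one of $\mathfrak S$, $\mathfrak S^{(1)}$, $\mathbf A$, $\mathbf A_0$. It is $(p,E)$-adically complete, and $p,E$ is a regular sequence in either order.

Put $w=E/p$, and let $P_{\max}$ be the $p$-adic completion of $P[w]$. Frobenius extends to $P_{\max}$, since $\varphi(w)=\delta(E)+E^p/p$. We have
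$$P_{\max}/p=(P/(p,E))[w],\qquad P_{\max}/w=P/E.$$
So $w$ is a non-zero-divisor on $P_{\max}/p$ and on $P_{\max}$, and each $P_{\max}/w^n$ is $p$-torsion-free. It follows that
$$P\cap w^nP_{\max}=E^nP,\qquad \bigcap_n w^nP_{\max}=0. \tag{2}$$
The first equality follows by induction on $n$. The second ideal vanishes modulo $p$, hence is $p$-divisible, hence is zero. In particular $P\subset P_{\max}$ and $\mathfrak S_{\max}\subset\mathbf A_{\max}$.

A *$\varphi$-module* over $P$ will mean a finitely presented module $N$, with $N[1/p]$ and $N[1/E]$ projective, together with an isomorphism $(\varphi^*N)[1/E]\cong N[1/E]$. Multiplying $\varphi$ by any integer power of $E$ gives another $\varphi$-module.

**Lemma 3.** *Let $N$ be a $\varphi$-module over $P$.*

*(a) If $v\in N\otimes P_{\max}[1/p]$ and $v-\varphi v\in N[1/pE]$, then $v\in N[1/p]$.*

*(b) $N\otimes P_{\max}[1/pE]=(1-\varphi)(N\otimes P_{\max}[1/p])+N[1/pE]$.*

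*Proof.* Put $Q^+=P_{\max}/P$ and $Q=Q^+[1/p]$. Since $P_{\max}=P+wP_{\max}$, we have $pQ^+=EQ^+$. By (2) and the completeness of $P$ and $P_{\max}$, the module $Q^+$ is $E$-torsion-free and $E$-adically separated and complete. Thus $E$ is bijective on $Q$. The lemma says that $1-\varphi$ is bijective on $N\otimes Q$.

We have $\varphi(P[w])\subset P[E^p/p]$ and $p^nP[E^p/p]\subset P+E^{pn}P_{\max}$. By density,
$$\varphi(E^nQ^+)=p^n\varphi(Q^+)\subset E^{pn}Q^+.$$
Let $\psi$ be any semilinear endomorphism of $P^d$, and let $n>h\ge0$. Then $E^{-h}\psi$ maps $E^n(Q^+)^d$ into $E^{n+1}(Q^+)^d$. By the geometric series, $1-E^{-h}\psi$ is bijective on $E^n(Q^+)^d=p^n(Q^+)^d$, and hence on $Q^d$.

Passing to quotients, $1-E^{-h}\psi$ is surjective on $N'\otimes Q$ for any finitely generated $N'$ with a semilinear endomorphism $\psi$.

Now write $\varphi=E^{-h}\psi$ on $N$, and lift $\psi$ along a surjection $P^d\to N$ with kernel $N'$. The operator is bijective on $Q^d$ and surjective on $N'\otimes Q$. It is therefore bijective on the cokernel $N\otimes Q$. ∎

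**Lemma 4.** *Let $\mathfrak N$ be a $\varphi$-module over $\mathfrak S$. If $v\in\mathfrak N\otimes W(F)[1/p]$ is $G_\infty$-invariant and $v-\varphi v\in\mathfrak N[1/pE]$, then $v\in\mathfrak N[1/p]$.*

*Proof.* After multiplying by a power of $p$, we may assume that $v$ is integral and $\omega=v-\varphi v\in\mathfrak N[1/E]$. Replace $\mathfrak N$ by $\mathfrak N\oplus\mathfrak S v_0$, with $\varphi v_0=v_0+\omega$, and replace $v$ by $v+v_0$. Then $\varphi v=v$, so $v\in\mathfrak N\otimes\mathfrak S_{\mathcal E}$ by (Q2).

Let $s\in\mathfrak S_{\mathcal E}$ be the value at $v$ of a linear form on $\mathfrak N$. Since $\mathfrak N[1/p]$ is projective, it suffices to show that $s\in\mathfrak S$.

For each Teichmüller point $x$, the double dual of $x^*\mathfrak N$ is free, so (Q3) gives $x(s)\in\breve{\mathfrak S}$. If $s\bmod p$ had a pole along $u=0$, its leading coefficient in $R/\pi$ would vanish at every smooth $\bar k$-point. This is impossible, as $R/\pi$ is reduced and these points are dense. So $s=s_0+ps_1$ with $s_0\in\mathfrak S$. Again $x(s_1)\in\breve{\mathfrak S}$ for all $x$, and iterating gives $s\in\mathfrak S$. ∎

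### The elements $\lambda$ and $\mathfrak t$

Put $S=\mathfrak S_{\max}$ and $\mathbf B=\mathbf A_{\max}[1/p]$. Define
$$\lambda=E\prod_{n\ge1}\frac{\varphi^n(E)}p\in E\cdot S^\times,\qquad \mathfrak t=\frac{\log[\epsilon]}{\lambda}\in(\mathbf A_0)_{\max}.$$
Then $E\varphi(\lambda)=p\lambda$ and $\varphi(\mathfrak t)=E\mathfrak t$.

The image of $\mathfrak t$ modulo $w$ is a unit times $\zeta_p-1$. So $\mathfrak t$ is a non-zero-divisor in $\mathbf B$, by (2). Lemma 3(a) gives $\mathfrak t\in\mathbf A_0[1/p]$. As the Witt ring of a perfect field is a discrete valuation ring, $\mathfrak t$ is invertible in $W(F)[1/p]$.

## 4. The Galois action is analytic

From now on $\mathbb L$ has finite height. Let $\mathfrak M$, $h$, $f$, $\Lambda$ and $\rho$ be as above, and put $V=\Lambda[1/p]$.

Choose a row of generators $\mathbf y=(y_1,\dots,y_d)$ of $\mathfrak M$. Let $Y$ be the matrix over $W(F)$ whose columns are their coordinates in a basis of $\Lambda$. Then $\varphi(Y)=YA$ for some matrix $A$ over $\mathfrak S$.

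This equation forces $Y$ to have entries in $\mathbf A$. Indeed, modulo $p^n$ the entries lie in $u^{-\ell}\mathbf A$ for some $\ell$, and $Y=\varphi^{-1}(YA)$ allows us to replace $\ell$ by $\ell/p$ indefinitely. The same argument applies to $\mathfrak t^h$ times the corresponding matrix for $\mathfrak M^\vee$, after clearing powers of $p$, because $E^h\varphi$ preserves $\mathfrak M^\vee$. Hence
$$\mathfrak M\subset\Lambda\otimes\mathbf A,\qquad \mathfrak M\otimes\mathbf A[1/p,1/\mathfrak t]=\Lambda\otimes\mathbf A[1/p,1/\mathfrak t]. \tag{3}$$
A section of $\mathfrak S[1/p]^d\to\mathfrak M[1/p]$ therefore gives a matrix $Z$ over $\mathbf A[1/p,1/\mathfrak t]$ such that $YZ=1$ and $ZY$ has entries in $\mathfrak S[1/p]$.

Let $|\cdot|$ be the spectral norm on $F$. The Gauss norm
$$\Big\|\sum p^n[a_n]\Big\|=\sup_n p^{-n}|a_n|\in[0,\infty]$$
on $W(F)[1/p]$ is ultrametric, submultiplicative and $G$-invariant [KL, §5.1]. On $\mathbf A$ it defines the $(p,u)$-adic topology.

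Replace $|\cdot|$ by a small positive power of itself. Then $\|1/\mathfrak t\|$ and $\|1/\varphi(\mathfrak t)\|$ are finite: factor out the first Teichmüller term and use the geometric series. So $\|Z\|$ and $\|\varphi Z\|$ are finite. We also arrange that $|u|^e\ge1/p$. Since $u^e\in pS$, this gives
$$\xi\in\mathbf A,\ \ \|\xi\|\le p^{-j}\quad\Longrightarrow\quad\xi\in p^j\mathbf A_{\max}. \tag{4}$$

**Lemma 5.** *For $\xi\in W(F)[1/p]$ there is $\kappa\in\mathbb Q_p$ with $\|\xi-\kappa\|\le\|\varphi\xi-\xi\|$.*

*Proof.* We may assume $\xi\in W(F)$. Put $a=\bar\xi^p-\bar\xi\in F$. There is $a_0\in\bar\xi+\mathbb F_p$ with $|a_0|\le|a|$ and $|a_0^p|\le|a|$. Take $a_0=\bar\xi$ if $|a|\ge1$, and $a_0=-\sum_{i\ge0}a^{p^i}$ otherwise.

Thus $\xi=\kappa_0+[a_0]+p\xi_1$ with $\kappa_0\in\mathbb Z$. Both $[a_0]$ and $(\varphi-1)(p\xi_1)$ have norm at most $\|\varphi\xi-\xi\|$. Iterating gives $\xi=\kappa+\sum p^n[a_n]$, where every term of the sum obeys this bound. ∎

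**Proposition 6.** *For some $n$, the function $g\mapsto g\mathbf y$ on $G_n$ is a convergent power series in $c(g)$ with coefficients in $(V\otimes\mathbf B)^d$.*

*Proof.* In coordinates, the action is $g\cdot Y=\rho(g)g(Y)$. Fix a small $\eta\le1/p$, to be specified below. Choose $\ell$ such that $\nu=[\epsilon]^{p^\ell}-1$ has norm at most $\eta$. Choose an open subgroup $U$ of $G_\ell\cap\ker\chi$ on which
$$\|\rho(g)-1\|\le\eta,\qquad\|g(Y)-Y\|\le\eta.$$
Let $I\subset\mathbb Z[U]$ be the augmentation ideal. The group $U$ fixes $\nu$. By étaleness, it preserves the image of $\mathfrak S[[\nu]]$ in $\mathbf A$ and acts trivially on it modulo $\nu$. Hence $\|I^j\mathfrak S\|\le\eta^j$.

We claim that $\|I^jY\|\le p^{-j}$ for all $j$. This holds for $j=0$. Assume it up to $j$, take $\sigma\in I^j$, and put $Y_\sigma=\sigma\cdot Y$. Write $\approx$ for equality up to an error of norm $O(\eta p^{-j})$, with implied constant independent of $\eta$, $j$ and $\sigma$.

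For a fixed matrix $C$ over $\mathfrak S[1/p]$, the Leibniz rule for differences gives
$$\sigma\cdot(YC)-Y_\sigma C\in\sum_{i=1}^j(I^{j-i}Y)(I^iC).$$
So $\sigma\cdot(YC)\approx Y_\sigma C$. Taking $C=A$ and $C=ZY$, we get $\varphi(Y_\sigma)\approx Y_\sigma A$ and $Y_\sigma\approx Y_\sigma ZY$. Therefore
$$\varphi(Y_\sigma Z)\approx Y_\sigma ZYA\,\varphi(Z)=Y_\sigma Z\,\varphi(YZ)=Y_\sigma Z.$$
By Lemma 5, $Y_\sigma Z\approx\kappa$ for a matrix $\kappa$ over $\mathbb Q_p$, and $\|\kappa\|=O(p^{-j})$. Thus $Y_\sigma\approx\kappa Y$. For $g\in U$ we conclude that
$$(g-1)\cdot Y_\sigma\approx\rho(g)\,\kappa\,g(Y)-\kappa Y\approx0.$$
If $\eta$ was chosen small enough, this has norm at most $p^{-j-1}$. The claim follows.

By (1), $c(U)$ contains $p^n\mathbb Z_p^b$ for some $n$. Since $G_\infty$ fixes $\mathbf y$, the vector $g\mathbf y$ for $g\in G_n$ is a continuous function of $c(g)/p^n\in\mathbb Z_p^b$. Its Mahler coefficient of index $\alpha\in\mathbb N^b$ lies in $I^{|\alpha|}Y$. By (4), this coefficient is divisible by $p^{|\alpha|}$ in $\mathbf A_{\max}$. As $p^{|\alpha|}/\alpha!\to0$, the Mahler series is a convergent power series. ∎

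Call a vector $v$ of $V\otimes\mathbf B$ or $\mathbf B$ *analytic* if $gv$ is a convergent power series in $c(g)$ on some open subgroup of $\ker\chi$. Let $D_iv$ be the coefficient of $c_i(g)$. As usual, the $D_i$ preserve analytic vectors, obey the Leibniz rule, and commute with each other and with $\varphi$. The power series is
$$\exp(c(g)D)\,v:=\sum_\alpha c(g)^\alpha D^\alpha v/\alpha!.$$

## 5. The Taylor series

We begin with scalars. Put $\partial_i=T_i\,\partial/\partial T_i$. Give $S\langle z\rangle=S\langle z_1,\dots,z_b\rangle$ the Frobenius $\varphi(z_i)=Ez_i$, and define a ring map
$$\Theta:\mathfrak S\to S\langle z\rangle,\qquad\Theta(s)=\sum_\alpha\partial^\alpha(s)\,(\lambda z)^\alpha/\alpha!.$$
The quotient $\Theta(E)/E$ lies in $1+uS\langle z\rangle$ and is a unit. So $\Theta$ extends to $S$, and $\Theta(\lambda)/\lambda$ is a unit.

There is a $\varphi$-equivariant map
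$$S\langle z\rangle\to\mathfrak S^{(1)}_{\max},\qquad s\mapsto p_1(s),\qquad z_i\mapsto\log(q_i)/\lambda. \tag{5}$$
It carries $\Theta$ to $p_2$ by étaleness, since the two maps agree on the $T_i$ and modulo $p$. Its composite with $\mathrm{ev}_g$ is the substitution $z=c(g)\mathfrak t$. Hence, for all $g\in G$ and $s\in S$,
$$g(s)=\Theta(s)\big|_{z=c(g)\mathfrak t},\qquad g(\mathfrak t)=\chi(g)\,\mathfrak t\cdot\frac{\lambda}{\Theta(\lambda)}\Big|_{z=c(g)\mathfrak t}. \tag{6}$$
In particular $\mathfrak t$ and the elements of $S$ are analytic, and
$$D_i=\mathfrak t\lambda\partial_i\ \text{ on }\mathfrak S,\qquad D_iS\subset\mathfrak tS,\qquad D_i\mathfrak t\in\mathfrak t^2S. \tag{7}$$

Put $M=\mathfrak M\otimes S[1/p]$. By (3) it is a submodule of $V\otimes\mathbf B$, and by Proposition 6 its elements are analytic. The next statement is the main step of the proof.

**Proposition 7.** *$D_i\mathfrak M\subset\mathfrak tM$ for every $i$.*

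*Proof.* The projective module $\mathfrak M[1/p]$ admits a derivation $\nabla$ over $\partial_i$. Let $\mathfrak N=\mathfrak M^\vee\otimes\mathfrak M$, with its natural Frobenius multiplied by $E$. Thus $(\varphi v)(\varphi y)=E\,\varphi(v(y))$. By (7) and (3),
$$v=\mathfrak t^{-1}D_i-\lambda\nabla$$
is $\mathfrak S$-linear and defines an element of $\mathfrak N\otimes\mathbf B[1/\mathfrak t]$. We must show that $v\in\mathfrak N\otimes S[1/p]$.

Conjugation by $g\in G_\infty$ multiplies $c$ by $\chi(g)$. So $g(D_iy)=\chi(g)D_iy$ for $y\in\mathfrak M$. Also $g\mathfrak t=\chi(g)\mathfrak t$. Hence $v$ is $G_\infty$-invariant.

Since $D_i$ commutes with $\varphi$ and $\varphi\mathfrak t=E\mathfrak t$, we have
$$(v-\varphi v)(\varphi y)=\lambda\,(p\,\varphi\nabla y-\nabla\varphi y)\in M\qquad(y\in\mathfrak M).$$
As $\varphi(\mathfrak M)$ generates $\mathfrak M[1/E]$, it follows that $v-\varphi v\in\mathfrak N\otimes S[1/pE]$. By Lemma 3(b), we may subtract an element of $\mathfrak N\otimes S[1/p]$ from $v$ and assume that
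$$v-\varphi v\in\mathfrak N[1/pE].$$

Choose $j$ with $\mathfrak t^jv\in\mathfrak N\otimes\mathbf B$. Then
$$(1-E^{-j}\varphi)(\mathfrak t^jv)=\mathfrak t^j(v-\varphi v)\in\mathfrak N\otimes\mathbf A[1/pE].$$
Lemma 3(a) for $P=\mathbf A$ gives $\mathfrak t^jv\in\mathfrak N\otimes\mathbf A[1/p]$. We can therefore view $v$ in $\mathfrak N\otimes W(F)[1/p]$, and Lemma 4 gives $v\in\mathfrak N[1/p]$. ∎

**Proposition 8.** *There are a $\varphi$-equivariant map*
$$f':p_2^*\mathfrak M[1/p]\to p_1^*\mathfrak M[1/p]$$
*over $\mathfrak S^{(1)}[1/p]$ and a homomorphism $\rho':G\to\mathrm{GL}(V)$ such that $\mathrm{ev}_g^*f'$ induces $\rho'(g)\otimes g$ on $V\otimes W(F)$ for all $g\in G$. Moreover, $\rho'=\rho$ on $G_n$ for some $n$.*

*Proof.* Proposition 7 and (7) give $D_i(\mathfrak t^jM)\subset\mathfrak t^{j+1}M$. For $y\in\mathfrak M$ we can therefore write $D^\alpha y/\alpha!=\mathfrak t^{|\alpha|}y_\alpha$ with $y_\alpha\in M$. Put
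$$\Theta(y)=\sum_\alpha y_\alpha z^\alpha\in M[[z]].$$
This map is semilinear over $\Theta:\mathfrak S\to S\langle z\rangle$, by the Leibniz rule, and it commutes with $\varphi$.

*Convergence.* Write $E^h\mathbf y=\varphi(\mathbf y)A'$ with $A'$ over $\mathfrak S$. Applying $\Theta$ gives
$$E^h\,\Theta(\mathbf y)=\varphi(\Theta\mathbf y)\,C,\qquad C=(E/\Theta E)^h\,\Theta(A')=\sum_\alpha C_\alpha z^\alpha,$$
where $C_\alpha\to0$. Comparing coefficients,
$$E^h\mathbf y_\alpha=\sum_{\beta\le\alpha}E^{|\beta|}\varphi(\mathbf y_\beta)\,C_{\alpha-\beta}.$$
Give $M$ the $p$-adic norm $|\cdot|_p$ of a direct summand of $S[1/p]^d$. Then $\varphi$ is bounded, and multiplication by $E$ scales the norm by exactly $1/p$. Since $\max_{\beta\le\alpha}p^{-|\beta|}|C_{\alpha-\beta}|_p\to0$, we get
$$|\mathbf y_\alpha|_p\le\eta_\alpha\max_{\beta\le\alpha}|\mathbf y_\beta|_p\qquad\text{with }\eta_\alpha\to0.$$
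By induction the $\mathbf y_\alpha$ are bounded. The same inequality then shows that they tend to $0$.

*Construction of $f'$ and $\rho'$.* We can now push $\Theta$ forward along (5). This gives a $\varphi$-invariant element $f'$ of
$$(p_2^*\mathfrak M^\vee\otimes p_1^*\mathfrak M)\otimes\mathfrak S^{(1)}_{\max}[1/p].$$
By Lemma 3(a), it is defined over $\mathfrak S^{(1)}[1/p]$.

Let $g'$ be the $g$-semilinear operator on $V\otimes W(F)$ given by $\mathrm{ev}_g^*f'$. It commutes with $\varphi$, so it equals $\rho'(g)\otimes g$ for some $\rho'(g)\in\operatorname{End}(V)$. We let it act on $V\otimes\mathbf B$ by the same formula. By construction,
$$g'y=\exp(c(g)D)\,y\qquad(y\in\mathfrak M,\ g\in G).$$
So $\rho'=\rho$ on some $G_n$, by Proposition 6.

*Multiplicativity.* The operator $\exp(c(g)D)$ respects products. It agrees with $g'$ on $\mathfrak M$. By (6), it agrees with $g$ on $S$ and with $\chi(g)^{-1}g$ on $\mathfrak t$. Hence $g'=\chi(g)^j\exp(c(g)D)$ on $\mathfrak t^jM$. Applying this to each term $D^\alpha y\in\mathfrak t^{|\alpha|}M$, we find
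$$g_1'g_2'y=\exp(c(g_1)D)\exp(\chi(g_1)c(g_2)D)\,y=\exp(c(g_1g_2)D)\,y=(g_1g_2)'y.$$
The rearrangement is justified by $D^\alpha y/\alpha!\to0$. So $\rho'$ is a homomorphism. ∎

## 6. Proof of Theorem 1

**Lemma 9.** *If $\rho=\rho'$ on $G_n$, then $\mathbb L|_{\mathcal X_n}$ is semistable.*

*Proof.* The Breuil–Kisin prism of $R_n$ is finite free over $\mathfrak S$, so $\mathfrak M$ pulls back to a Breuil–Kisin module. Pulling back $f$ and $f'$ as well, we may assume $n=0$. Put $P=\mathfrak S^{(1)}$. By hypothesis, $f-f'$ is killed by every $\mathrm{ev}_g$.

We first show that $f=f'$. If not, rescale $f-f'$ by a power of $p$ to get a $\varphi$-invariant section of an étale $\varphi$-module over $P_{\mathcal E}$ that is nonzero modulo $p$. The ideal $\mathfrak c$ generated by its coordinates modulo $p$ satisfies $\mathfrak c=\mathfrak c^{[p]}$. So $\mathfrak c$ is generated by a nonzero idempotent of the Banach algebra $(P/p)[1/u]$. The section is therefore nonzero at some point with values in a complete algebraically closed field $F'$.

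This point lifts to a map of prisms $P\to W(\mathcal O_{F'})$. Such a map amounts to two maps from $\bigcup_\ell R_\ell$ to an untilt of $\mathcal O_{F'}$ that agree on $R$. Their extensions to $\bar R$ differ by some $g\in G$. So the point factors through $\mathrm{ev}_g$, a contradiction.

Thus $f$ is defined over both $P[1/p]$ and $P_{\mathcal E}$. As $\mathfrak M[1/E]$ is projective, $f$ is also defined over $P[1/pE]\cap P_{\mathcal E}=P[1/E]$. By flatness,
$$p_1^*\mathfrak M=p_1^*\mathfrak M[1/p]\cap p_1^*\mathfrak M[1/E].$$
So $f$ maps $p_2^*\mathfrak M$ into $p_1^*\mathfrak M$. Its inverse is obtained by exchanging the two factors, and is therefore integral too. The cocycle condition is inherited from the étale descent datum. Now (Q1) applies. ∎

*Proof of Theorem 1.* By Proposition 8, $\rho=\rho'$ on some $G_n$. By Lemma 9, $\mathbb L|_{\mathcal X_n}$ is semistable.

Let $H\subset G_n$ be an open normal subgroup of $G$. The commutant $\operatorname{End}_H(V)$ is a subrepresentation of $\operatorname{End}(V)$ with finite image. By (Q4) for $R_n$, its restriction to $\mathrm{Gal}_{\breve K_n}$ is semistable, hence unramified, hence trivial. In particular, $\rho(\gamma)$ commutes with $\operatorname{End}_H(V)$.

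Let $g\in G$. Since $H$ is normal, $\rho(g)$ and $\rho'(g)$ induce the same conjugation on $\rho(H)=\rho'(H)$. Thus $\rho'(g)^{-1}\rho(g)$ lies in $\operatorname{End}_H(V)$, and so it commutes with $\rho(\gamma)=\rho'(\gamma)$. This says that
$$\rho(g\gamma g^{-1})=\rho'(g\gamma g^{-1}).$$
Hence $\rho$ and $\rho'$ agree on $G_\infty$ and on all conjugates of $\gamma$. By (1), they agree on $G_m$. Lemma 9 now shows that $\mathbb L|_{\mathcal X_m}$ is semistable. ∎

## 7. Proof of Proposition 2

Let $\mathbb L$ be the permutation local system on the $p$-th roots of $T_b$. The group $G_\infty$ fixes one root, so it acts through its action on $\mu_p$. This action is unramified because $m\ge1$. By (Q2), the étale $\varphi$-module of $\mathbb L$ is extended from a free $W(k)$-module with bijective Frobenius. So $\mathbb L$ has height $0$.

Take a smooth $\bar k$-point of the special fibre of $R[T_1^{1/p^m},\dots,T_r^{1/p^m}]$. Since $b>r$, Hensel's lemma lifts it to an $\mathcal O_{\breve K_m}$-point at which $T_b=[\tau](1+\pi_m)$ for some $\tau\in\bar k^\times$. The stalk there is the permutation representation on the roots of the Eisenstein polynomial
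$$(1+X)^p-(1+\pi_m).$$
It is ramified and has finite image. By (Q4), the pullback of $\mathbb L$ is not semistable. ∎
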